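\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\erp}{(\aleph_0,\eta)^2}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\tto}{\mathsf{TT}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Coloring the rationals and hyperimmunity}
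\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Erd\H{o}s and Rado, a $2$-coloring of pairs of rationals with no
infinite homogeneous set of color $0$ has a dense homogeneous set of color $1$.
Frittaion and Patey showed that this statement is not computably reducible to Ramsey's
theorem for pairs with any number of colors. We give a short proof of their result,
in which ordinary hyperimmunity replaces their notion of fairness and the forcing
argument never mentions the rationals. The same proof also yields the separation over
$\omega$-models due to Dzhafarov and Patey.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the computational strength of a partition theorem for the
order type $\eta$ of the rationals. Ramsey's theorem for pairs ($\rt^2$) provides an
infinite homogeneous set for every $k$ and every coloring $f\colon[\omega]^2\to k$.
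When the underlying set is $\Qb$, there need not be a homogeneous set of type $\eta$,
even for two colors. Erd\H{o}s and Rado~\cite{ER} showed that this order type can still
be required for one of the two colors.

\begin{theorem}[Erd\H{o}s-Rado theorem]
Every coloring $h\colon[\Qb]^2\to2$ admits an infinite $0$-homogeneous set or a dense
$1$-homogeneous set.
\end{theorem}

We denote this statement by $\erp$. Its study in reverse mathematics was started by
Frittaion and Patey~\cite{FP}, who placed it between $\aca$ and $\rt^2_2$ over the base
theory $\rca$. Their main theorem says that $\erp$ is not computably reducible to
$\rt^2$. The proof rests on a notion of \emph{fairness}, defined by means of matrices of
rationals, their types, valuations and essential formulas. They build a partition of $\Qb$
for which all members of a low Scott set are fair, and then carry the combinatorics of
intervals through the forcing construction of a homogeneous set. Dzhafarov and
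Patey~\cite[Section~5]{DP} later developed this approach into a separation over $\rca$.
Patey~\cite{Ptree} had used another notion of fairness to separate $\rt^2_2$ from the tree
theorem for pairs ($\tto^2_2$).
\smallskip

We prove the theorem of Frittaion and Patey from three independent facts. In the first
two, $B$ ranges over the finite unions of rational intervals.
\begin{enumerate}
\item There is a $\Delta^0_2$ set $A\subseteq\Qb$ such that all the symmetric differences
$A\sd B$ are hyperimmune.
\item Given finitely many sets, each an infinite subset of $A$ or a dense subset of its
complement, there is a single $B$ such that all of them compute infinite subsets of $A\sd B$.
\item Given countably many hyperimmune sets, a computable instance of $\rt^2$ has finitely
many solutions such that each given set is hyperimmune relative to at least one of them.
\end{enumerate}
Apply (3) to the sets $A\sd B$. By (2), one of the resulting homogeneous sets computes
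neither an infinite subset of $A$ nor a dense subset of its complement, and the theorem
follows.

Fact (1) is a routine finite extension argument. Fact (3) is a variant of Patey's results
on preservation of hyperimmunity~\cite{Piter,Pweak}, the closest being those of
\cite[Section~3]{Pweak}. We prove it in full by the argument of Seetapun~\cite{SS} (see
also~\cite{CJS}), with Mathias conditions as in~\cite{FP}, and claim no novelty for the
technique. Fact (2) comes from the \emph{disjoint extension commitment} identified
in~\cite{FP}, which is already at work in Corduan, Groszek and Mileti~\cite{CGM}.
Our contribution is to express this idea through the sets $A\sd B$, so that it can be
applied to completed solutions, after the forcing is over. It then amounts to choosing
intervals which avoid finitely many points, and no notion of fairness is needed.

Facts (1) and (2) are proved in section~\ref{sect:partitions}. Fact (3) and the main
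theorem are proved in section~\ref{sect:separation}. In section~\ref{sect:models}, which
the main theorem does not depend on, we deduce the separation over $\omega$-models.

\subsection{Definitions and notation}

\emph{Rationals}.
We fix a computable presentation $(\omega,<_\Qb)$ of $\Qb$. The symbol $<$ and the
intervals $[n,m]_\Nb$ refer to the order of the integers, and $(a,b)_\Qb$ is an open
interval of rationals. A set $D\subseteq\Qb$ is \emph{dense} if it has at least two
elements and between any two of them lies a third. Then $D\cap(a,b)_\Qb$ is infinite for
all $a<_\Qb b$ in $D$.

\emph{Sets, computations}.
A set is \emph{$i$-homogeneous} for a coloring if all its pairs have color $i$. We write
$F<X$ if every element of $F$ is less than every element of $X$. When $F$ is finite,
$\Phi_e^{F\oplus Z}(n)$ is said to halt only if each query to $F$ is bounded by an element
of $F$. Such a computation is therefore unchanged when larger elements are added to $F$.

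\emph{Hyperimmunity}.
A set $C$ is \emph{$Z$-hyperimmune} if for every total $Z$-computable function $g$ there
is an $n$ with $C\cap[n,n+g(n)]_\Nb=\emptyset$. We omit $Z$ when it is computable. If $Z$
computes an infinite subset $S$ of $C$, then $C$ is not $Z$-hyperimmune, as witnessed by
$g(n)=\min\{x\in S: x\geq n\}$. A set $X$ is \emph{hyperimmune-free over $Z$} if every
total $X\oplus Z$-computable function is bounded everywhere by a $Z$-computable one. In
that case every $Z$-hyperimmune set is $X\oplus Z$-hyperimmune.

\emph{Classical results}.
We use two theorems of computability theory. By the \emph{limit lemma}~\cite{Sh}, the
characteristic function of a $\emptyset'$-computable set is the pointwise limit of a
uniformly computable sequence of $\{0,1\}$-valued functions. By the \emph{hyperimmune-free
basis theorem}~\cite{JS}, for every set $Z$ and every integer $k$, each non-empty
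$\Pi^{0,Z}_1$ subclass of $k^\omega$ has a member which is hyperimmune-free over $Z$.

\section{Partitions of $\Qb$ and hyperimmunity}\label{sect:partitions}

As in~\cite{FP}, our instance of $\erp$ will be a computable approximation to a partition
of $\Qb$ into a set $A$ and its complement.

\begin{definition}[Solution]
A \emph{solution} to a set $A\subseteq\Qb$ is an infinite subset of $A$ or a dense subset
of $\Qb\setminus A$.
\end{definition}

Let $\Bcal$ be the collection of all finite, possibly empty, unions of intervals
$(a,b)_\Qb$ with $a,b\in\Qb$. It is a uniformly computable family of sets.

\begin{lemma}\label{lem:instance}
There is a $\emptyset'$-computable set $A\subseteq\Qb$ such that $A\sd B$ is hyperimmune
for every $B\in\Bcal$.
\end{lemma}
\begin{proof}
We define $A$ by initial segments, going through an effective list of the pairs
$(B,e)\in\Bcal\times\omega$. Suppose that $A$ is defined exactly on the integers less than
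$n$ when we reach $(B,e)$. Ask $\emptyset'$ whether $\Phi_e(n)$ halts. Let $m$ be its value
if it does, and $0$ otherwise. Make $A$ agree with $B$ on $[n,n+m]_\Nb$. If $\Phi_e$ is
total, then $A\sd B$ is disjoint from $[n,n+\Phi_e(n)]_\Nb$.
\end{proof}

The following lemma contains everything we need about the order of the rationals.

\begin{lemma}\label{lem:common}
Let $\Fcal$ be a finite family of solutions to a set $A\subseteq\Qb$. There is some
$B\in\Bcal$ such that every member of $\Fcal$ computes an infinite subset of $A\sd B$.
\end{lemma}
\begin{proof}
For each $S\in\Fcal$ included in $A$, choose an accumulation point $r_S$ of $S$ in the
compact extended real line $[-\infty,+\infty]$. Every other member $D$ of $\Fcal$ is dense
and disjoint from $A$. Since $D$ is infinite and there are finitely many points $r_S$, we
can choose $a_D<_\Qb b_D$ in $D$ so that the closed real interval $[a_D,b_D]$ contains no
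$r_S$. Let
\[
B=\bigcup_D\,(a_D,b_D)_\Qb.
\]
Each $r_S$ has a neighborhood disjoint from $B$, so $S\setminus B$ is an infinite
$S$-computable subset of $A\setminus B$. Each $D$ is dense, so $D\cap B$ is an infinite
$D$-computable subset of $B\setminus A$.
\end{proof}

\section{$\erp$ does not computably reduce to $\rt^2$}\label{sect:separation}

We regard $\erp$ and $\rt^2$ as problems, whose instances are colorings and whose
solutions are the homogeneous sets asserted to exist.

\begin{definition}[Computable reducibility]
For two problems $\Psf$ and $\Qsf$, we write $\Psf\leq_c\Qsf$ if for each instance $h$ of
$\Psf$ there is an instance $f\leq_T h$ of $\Qsf$ such that $G\oplus h$ computes a solution
to $h$ whenever $G$ is a solution to $f$.
\end{definition}

\begin{theorem}[Frittaion and Patey~\cite{FP}]\label{thm:main}
$\erp\not\leq_c\rt^2$. More precisely, there is a computable coloring
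$h\colon[\Qb]^2\to2$ such that for every $k$, every computable coloring
$f\colon[\omega]^2\to k$ has an infinite homogeneous set which computes no
$\erp$-solution to $h$.
\end{theorem}

It remains to establish fact (3). The parameter $Z$ below is there for
section~\ref{sect:models}; the case $Z=\emptyset$ suffices for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:cover}
Let $\Ccal$ be a countable family of $Z$-hyperimmune sets and let $f$ be a $Z$-computable
instance of $\rt^2$. There are finitely many infinite $f$-homogeneous sets
$G_0,\dots,G_{k-1}$ such that each $C\in\Ccal$ is $G_i\oplus Z$-hyperimmune for some $i<k$.
\end{theorem}
\begin{proof}
A \emph{reservoir} is an infinite set which is hyperimmune-free over $Z$. Thus $\omega$ is
a reservoir, and so is every infinite $X\oplus Z$-computable subset of a reservoir $X$.
Choose a reservoir $X_0$ on whose pairs $f$ takes as few colors as possible, and rename
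these colors $0,\dots,k-1$.

A \emph{condition} is a tuple $(F_0,\dots,F_{k-1},X)$, where $X\subseteq X_0$ is a
reservoir, each $F_i$ is a finite set with $F_i<X$, and
\[
F_i\cup\{x\}\text{ is $i$-homogeneous for all $i<k$ and $x\in X$.}
\]
A condition $(\vec F',X')$ \emph{extends} $(\vec F,X)$ if $X'\subseteq X$ and
$F_i\subseteq F_i'\subseteq F_i\cup X$ for all $i<k$. A condition $(\vec F,X)$
\emph{forces} a property if the property holds of all tuples $G_0,\dots,G_{k-1}$ in which
each $G_i$ is an infinite $i$-homogeneous set with $F_i\subseteq G_i\subseteq F_i\cup X$.
For each $C\in\Ccal$ and $\vec e\in\omega^k$, we have the requirement
\[
\Rcal_{C,\vec e}:\qquad(\exists i<k)(\exists n,v)
\big[\Phi_{e_i}^{G_i\oplus Z}(n){\downarrow}=v\ \wedge\ C\cap[n,n+v]_\Nb=\emptyset\big]
\ \vee\ (\exists i<k)\big[\Phi_{e_i}^{G_i\oplus Z}\text{ is not total}\big].
\]
The first lemma will make the sets $G_i$ infinite, and the second one will meet the
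requirements.

\begin{lemma}\label{lem:progress}
For every $i<k$, each condition $(\vec F,X)$ has an extension $(\vec F',Y)$ with
$|F_i'|>|F_i|$.
\end{lemma}
\begin{proof}
Suppose that for each $x\in X$, only finitely many $y\in X$ satisfy $f(x,y)=i$. A greedy
search then gives an infinite $X\oplus Z$-computable subset of $X$ with no pair of color
$i$, against the choice of $X_0$. So $Y=\{y\in X: y>x\wedge f(x,y)=i\}$ is infinite for some
$x\in X$. Add $x$ to $F_i$ and replace $X$ by $Y$.
\end{proof}

\begin{lemma}\label{lem:force}
For every $C\in\Ccal$ and $\vec e\in\omega^k$, each condition $(\vec F,X)$ has an extension
forcing $\Rcal_{C,\vec e}$.
\end{lemma}
\begin{proof}
Let $p$ be a finite or infinite sequence of integers less than $k$. Say that $p$
\emph{yields $v$ at $n$} if there are some $i<k$ and some finite $i$-homogeneous set
$E\subseteq X\cap p^{-1}(i)$ such that
\[
\Phi_{e_i}^{(F_i\cup E)\oplus Z}(n){\downarrow}=v.
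\]
For finite $p$ this relation is $\Sigma^{0,X\oplus Z}_1$. Any sequence yields $v$ at $n$
if and only if one of its finite initial segments does.

Case I. For some $n$, some $p\in k^\omega$ yields no value at $n$. For this $n$, such
sequences form a non-empty $\Pi^{0,X\oplus Z}_1$ class, so we may take $p$
hyperimmune-free over $X\oplus Z$. Choose $i<k$ such that $Y=X\cap p^{-1}(i)$ is infinite.
Every total $Y\oplus Z$-computable function is bounded by an $X\oplus Z$-computable one,
hence by a $Z$-computable one, so $Y$ is a reservoir. The extension $(\vec F,Y)$ forces
$\Phi_{e_i}^{G_i\oplus Z}(n)$ to diverge. Indeed, a halting computation would use only an
initial segment $F_i\cup E$ of $G_i$ with $E\subseteq Y$, and $p$ would yield its value
at $n$.

Case II. Otherwise. By compactness of $k^\omega$, for each $n$ there is an $m$ such that
\begin{equation}\label{eq:bound}
\text{every $p\in k^m$ yields some $v\leq m$ at $n$.}\tag{$*$}
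\end{equation}
Since \eqref{eq:bound} is $\Sigma^{0,X\oplus Z}_1$, such an $m$ can be found
$X\oplus Z$-computably from $n$. As $X$ is a reservoir, $C$ is $X\oplus Z$-hyperimmune. We
can therefore fix $n$ and $m$ satisfying both \eqref{eq:bound} and
$C\cap[n,n+m]_\Nb=\emptyset$. By the pigeonhole principle, there is some $p\in k^m$ such that
\[
Y=\{y\in X: y\geq m\text{ and }f(x,y)=p(x)\text{ for all $x\in X$ with $x<m$}\}
\]
is infinite. Let $i$ and $E$ witness that $p$ yields some $v\leq m$ at $n$. Then $E<Y$, and
$f(x,y)=i$ for all $x\in E$ and $y\in Y$. Hence adding $E$ to $F_i$ and replacing $X$ by $Y$
gives a condition extending $(\vec F,X)$. It forces
$\Phi_{e_i}^{G_i\oplus Z}(n){\downarrow}=v$, and therefore $\Rcal_{C,\vec e}$.
\end{proof}

There are countably many requirements. Starting from $(\emptyset,\dots,\emptyset,X_0)$,
use the two lemmas to build a sequence of successive extensions in which every requirement
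is eventually forced and every $F_i$ grows infinitely often. Let $G_i$ be the union of the
sets $F_i$ along this sequence. Then $G_i$ is infinite and $i$-homogeneous, and all the
requirements hold. If some $C\in\Ccal$ were $G_i\oplus Z$-hyperimmune for no $i<k$, we could
choose for each $i$ a total function $\Phi_{e_i}^{G_i\oplus Z}$ witnessing this, and
$\Rcal_{C,\vec e}$ would fail. Theorem~\ref{thm:cover} follows.
\end{proof}

We now put the three facts together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be given by Lemma~\ref{lem:instance}. The limit lemma provides a computable
$h\colon[\Qb]^2\to2$ such that $\lim_y h(x,y)$, taken in the order of the integers, is $0$
for $x\in A$ and $1$ for $x\notin A$. An infinite $0$-homogeneous set for $h$ is included
in $A$, and an infinite $1$-homogeneous set is disjoint from $A$. So every $\erp$-solution
to $h$ is a solution to $A$.

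Let $f$ be a computable instance of $\rt^2$. Apply Theorem~\ref{thm:cover} with
$Z=\emptyset$ and $\Ccal=\{A\sd B: B\in\Bcal\}$ to get infinite $f$-homogeneous sets
$G_0,\dots,G_{k-1}$. Suppose that each of them computes a solution to $A$. By
Lemma~\ref{lem:common}, there is a single $B\in\Bcal$ such that every $G_i$ computes an
infinite subset of $A\sd B$. But $A\sd B$ is $G_i$-hyperimmune for some $i$, a
contradiction. Hence some $G_i$ computes no solution to $A$, and so no $\erp$-solution to
$h$. Since $h$ is computable, it witnesses $\erp\not\leq_c\rt^2$.
\end{proof}

\section{$\rt^2$ does not imply $\erp$}\label{sect:models}

Lemma~\ref{lem:common} puts no bound on the number of solutions, and this allows us to
iterate the argument without any further forcing. We thereby recover the separation of
Dzhafarov and Patey~\cite{DP}, in the following form. Here $\wkl$ is $\rca$ together with
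weak K\"onig's lemma.

\begin{theorem}\label{thm:model}
There is an $\omega$-model of $\wkl+\rt^2$ in which $\erp$ fails.
\end{theorem}
\begin{proof}
Let $A$ and $h$ be as in the proof of Theorem~\ref{thm:main}. Call a set $Z$ \emph{good} if
for every finite family $\Fcal$ of solutions to $A$, there is some $B\in\Bcal$ such that
$A\sd B$ is $Z$-hyperimmune and every member of $\Fcal$ computes an infinite subset of
$A\sd B$. The empty set is good by Lemmas~\ref{lem:instance} and~\ref{lem:common}. A good
set computes no solution $S$ to $A$, as one sees by taking $\Fcal=\{S\}$.

Let $Z$ be good and let $f$ be a $Z$-computable instance of $\rt^2$. Apply
Theorem~\ref{thm:cover} to those sets $A\sd B$ which are $Z$-hyperimmune, obtaining
$G_0,\dots,G_{k-1}$. We claim that some $G_i\oplus Z$ is good. If not, let $\Fcal_i$ witness
that $G_i\oplus Z$ is not good, and let $B$ be given by the goodness of $Z$ for the family
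$\bigcup_{i<k}\Fcal_i$. Then $A\sd B$ is $G_i\oplus Z$-hyperimmune for some $i$, against
the choice of $\Fcal_i$. Moreover, every infinite $Z$-computable binary tree has a path $P$
which is hyperimmune-free over $Z$, and then $P\oplus Z$ is good as well.

By dovetailing, we obtain good sets $\emptyset=Z_0\leq_T Z_1\leq_T\cdots$ such that each
instance of $\rt^2$ or of weak K\"onig's lemma computable in some $Z_s$ has a solution
computable in some $Z_t$. The sets computable in some $Z_s$ form an $\omega$-model of
$\wkl+\rt^2$ which contains $h$ and no $\erp$-solution to $h$.
\end{proof}

\section{Discussion and questions}\label{sect:questions}

The order of the rationals matters only in Lemma~\ref{lem:common}, so the argument applies
to other structures for which this lemma holds. Take for instance the tree $2^{<\omega}$.
Let $\Bcal$ consist of the finite unions of cones $\{\tau:\tau\succeq\sigma\}$, and let the
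order-isomorphic copies of $2^{<\omega}$ play the role of the dense sets. For each infinite
$S\subseteq A$ in $\Fcal$, choose $r_S\in2^\omega$ so that every prefix of $r_S$ has
infinitely many extensions in $S$. Each remaining $D\in\Fcal$ has arbitrarily large
antichains, so it has a node $\sigma_D$ which is a prefix of no $r_S$. If $B$ is the union
of the cones above these nodes, then all the sets $S\setminus B$ and $D\cap B$ are
infinite, as required. The other proofs are unchanged, and give Patey's
theorem~\cite{Ptree} that $\wkl+\rt^2_2$ does not imply $\tto^2_2$.

On the other side, we used nothing about $\rt^2$ beyond Theorem~\ref{thm:cover}. Any
countable collection of problems with the property stated there can be satisfied in the
model of Theorem~\ref{thm:model}. It would be interesting to know how far this reaches.

\begin{question}
Is there a natural Ramsey-type statement which has the property of
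Theorem~\ref{thm:cover} and fails in some $\omega$-model of $\wkl+\rt^2$?
\end{question}

\end{document}
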